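\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbf{R}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\xmin}{\xi_{\min}}
\newcommand{\xmax}{\xi_{\max}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[The Benjamin-Ono equation in $H^1(\R)$]{Well-posedness of the Benjamin-Ono equation in $H^1(\R)$ by one integration by parts in time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tao's theorem that the Benjamin-Ono equation is globally well-posed in $H^s(\R)$ for $s\ge1$, including the Lipschitz bound in $L^2$.  The classical energy method is supplemented by a single trilinear estimate, which follows from one integration by parts in time and the Cauchy-Schwarz inequality.  No gauge transformation, Strichartz estimate, Bourgain space or Littlewood-Paley decomposition is needed.
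\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the initial value problem
\begin{equation}\label{bo}
u_t+Hu_{xx}=uu_x;\qquad u(0,x)=u_0(x)
\end{equation}
for a real function $u$ of $(t,x)\in\R\times\R$.  Here $H$ is the Hilbert transform, $\widehat{Hf}(\xi)=-i\sgn(\xi)\hat f(\xi)$.  The data are real and belong to a Sobolev space $H^s_x$.  Our conventions\footnote{The conventions of \cite{tao} give equivalent norms, so the difference affects only the values of constants.} are
$$\hat f(\xi):=\frac1{\sqrt{2\pi}}\int_\R e^{-ix\xi}f(x)\,dx,\qquad \|f\|_{H^s_x}:=\|\langle\xi\rangle^s\hat f\|_{L^2_\xi},\qquad\langle\xi\rangle:=(1+\xi^2)^{1/2}.$$

Equation \eqref{bo} is the Benjamin-Ono equation, which describes long internal waves in a deep fluid \cite{benjamin}.  As in \cite{tao}, we start from the classical fact that each $u_0\in H^3_x$ gives rise to a unique global solution $u\in C^0(\R;H^3_x)$; see \cite{saut}, \cite{iorio}, \cite{abfs}.  We call such a $u$ an \emph{$H^3_x$ solution}, and write $u(t)=S(t)u_0$.  Local well-posedness was obtained for $s>3/2$ in \cite{iorio}, for $s=3/2$ in \cite{ponce}, for $s>5/4$ in \cite{kt}, and for $s>9/8$ in \cite{kk}.  Picard iteration in $H^s_x$ is not available \cite{mst}, \cite{kt-2}.  Tao reached $s=1$ by means of a gauge transformation, and we shall reprove his result \cite[Theorem 1.1]{tao}:

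\begin{theorem}\label{main}
Given $R>0$ and $s_0\ge1$, put $B(0,R):=\{u_0\in H^1_x:\|u_0\|_{H^1_x}\le R\}$.  There is a time $T=T(R,s_0)>0$ with the following properties.
\begin{itemize}
\item[(i)] For $|t|\le T$, the restriction of $S(t)$ to $H^3_x\cap B(0,R)$ has exactly one extension $S(t):B(0,R)\to H^1_x$ which is continuous for the $H^1_x$ topology.  For each $u_0\in B(0,R)$, the function $t\mapsto S(t)u_0$ is a distributional solution of \eqref{bo}.
\item[(ii)] The solution map sends $H^{s_0}_x\cap B(0,R)$, with the $H^{s_0}_x$ topology, continuously into $C^0_{[-T,T]}H^{s_0}_x$, and
\begin{equation}\label{regularity}
\|S(t)u_0\|_{C^0_{[-T,T]}H^{s_0}_x}\le2\|u_0\|_{H^{s_0}_x}.
\end{equation}
\item[(iii)] For $u_0,\tilde u_0\in B(0,R)$ we have
\begin{equation}\label{lip}
\|S(t)u_0-S(t)\tilde u_0\|_{C^0_{[-T,T]}L^2_x}\le2\|u_0-\tilde u_0\|_{L^2_x}.
\end{equation}
\end{itemize}
\end{theorem}

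Much rougher data can now be treated.  Gauge transformations lead to $s>1/4$ \cite{bp} and to $s\ge0$ \cite{ik}, \cite{mp}, \cite{it}, and complete integrability leads to $s>-1/2$ \cite{klv}.  The earlier work closest to ours, and the simplest previous route to Theorem \ref{main} that we know of, is that of Molinet and Vento \cite[Section 3]{mv}.  They treat $s>1/2$ without a gauge, and estimate differences of solutions in $H^{s-1}_x$.  We take from them the principle that the size of the resonance function compensates for the derivative in the non-linearity, and our norm \eqref{X} is a variant of their norm $M^0$.  Their proof works in Bourgain spaces.  It extends the solution beyond the time interval, decomposes dyadically in both frequency and modulation, splits the time cutoff in a frequency-dependent way, expands a Littlewood-Paley commutator, and sums the resulting pieces.

The point of this note is that all of these steps can be omitted in proving Theorem \ref{main}.  When $u$ and $\tilde u$ are $H^1_x$ solutions, the derivative $u_x$ and the difference $u-\tilde u$ are objects of the same kind: each lies in $L^2_x$, and solves the linear equation with a forcing term in $H^{-1}_x$.  Theorem \ref{trilinear} bounds the time integral of any trilinear form with bounded symbol on three such functions.  Applied to the energy identity for $u-\tilde u$, it gives \eqref{lip}.  Applied to the energy identity for $\phi(D)u$, with $\phi$ a frequency weight, it gives both \eqref{regularity} and the continuity of the flow.  Apart from the existence of $H^3_x$ solutions, the proof uses only the inequalities of Cauchy-Schwarz and Young, and Plancherel's theorem.

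The individual devices are not new.  Integration by parts in time is the normal form method \cite{shatah}, \cite{bit}.  When it is performed in an energy identity it amounts to using a modified energy, as in \cite{hitw}; for equations of Benjamin-Ono type this is done, together with other tools, in \cite{mpv}, \cite{ks}, \cite{mpv-2}.  The use of frequency weights to prove continuous dependence goes back to \cite{kt} and to the frequency envelopes of \cite{tao}.

Conservation laws enter only in passing to large times.  It is classical (see \cite{abfs}, or the introduction of \cite{it}) that $H^3_x$ solutions conserve
$$\int_\R u^2\,dx\qquad\text{and}\qquad\int_\R u_x^2-\frac34u^2Hu_x+\frac18u^4\,dx.$$
Since $|\int u^2Hu_x\,dx|\le\|u\|_{L^2_x}^{3/2}\|u_x\|_{L^2_x}^{3/2}$, it follows that
\begin{equation}\label{h1}
\sup_{t\in\R}\|S(t)u_0\|_{H^1_x}\le C(R)\qquad\text{for }u_0\in H^3_x\cap B(0,R).
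\end{equation}

\begin{corollary}\label{gwp}
Theorem \ref{main} holds for every $T>0$, with the constant $2$ replaced by a constant $C(R,s_0,T)$.  Thus \eqref{bo} is globally well-posed in $H^s_x$ for each $s\ge1$.
\end{corollary}

\section{Notation}

We write $A\lesssim B$ if $A\le CB$ for an absolute constant $C$, and $A\lesssim_pB$ if $C$ may depend on $p$.  The Fourier multiplier with symbol $\phi$ is denoted $\phi(D)$.  The space $C^0_IY$ consists of the continuous maps from $I$ to $Y$, with the supremum norm.  By Cauchy-Schwarz,
\begin{equation}\label{sobolev}
\|f\|_{L^\infty_x}\le\|\hat f\|_{L^1_\xi}\lesssim\|f\|_{H^1_x}.
\end{equation}

Let $L:=\partial_t+H\partial_x^2$.  For a function $a$ on $[0,T]\times\R$ we set
\begin{equation}\label{X}
\|a\|_X:=\|a\|_{C^0_{[0,T]}L^2_x}+\|La\|_{C^0_{[0,T]}H^{-1}_x}.
\end{equation}
An $H^3_x$ solution $u$ lies in $C^0_tH^3_x\cap C^1_tH^1_x$, by \eqref{bo}.  It satisfies $Lu_x=\partial_x(uu_x)$, so \eqref{sobolev} gives
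\begin{equation}\label{ux}
\|u_x\|_X\lesssim(1+K)^2\qquad\text{whenever }\|u\|_{C^0_{[0,T]}H^1_x}\le K.
\end{equation}

Let $\Gamma$ be the plane $\{\xi_1+\xi_2+\xi_3=0\}$.  We give it the measure $d\xi_1d\xi_2$, which is invariant under permutations of the $\xi_j$.  For a measurable function $m$ on $\Gamma$, define
$$\Lambda(m;f_1,f_2,f_3):=\frac1{\sqrt{2\pi}}\int_\Gamma m(\xi_1,\xi_2,\xi_3)\hat f_1(\xi_1)\hat f_2(\xi_2)\hat f_3(\xi_3).$$
Thus $\Lambda(1;f_1,f_2,f_3)=\int f_1f_2f_3\,dx$.  If $m$ is bounded, the integral converges absolutely as soon as one of the $f_j$ is in $H^1_x$ and the other two are in $L^2_x$.  For $\theta\ge0$ we have
\begin{equation}\label{cs}
|m|\le\sum_{k=1}^3\theta(\xi_k)\quad\Longrightarrow\quad|\Lambda(m;f_1,f_2,f_3)|\lesssim\|\theta\|_{L^2}\prod_{j=1}^3\|f_j\|_{L^2_x}.
\end{equation}
Indeed, for the term $\theta(\xi_k)$ one applies Cauchy-Schwarz first with $\xi_k$ fixed, and then in $\xi_k$.  Finally, $\xmin$ and $\xmax$ denote the smallest and the largest of $|\xi_1|,|\xi_2|,|\xi_3|$.

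\section{The trilinear estimate}

The dispersion in \eqref{bo} is used only through the following estimate.

\begin{theorem}\label{trilinear}
Let $0<T\le1$, let $\mu\in L^\infty(\Gamma)$, and let $a_1,a_2,a_3$ belong to $C^0_tH^2_x\cap C^1_tL^2_x$ on $[0,T]\times\R$.  Then for $0\le\tau\le T$,
$$\Big|\int_0^\tau\Lambda(\mu;a_1,a_2,a_3)\,dt\Big|\lesssim T^{1/2}\|\mu\|_{L^\infty}\|a_1\|_X\|a_2\|_X\|a_3\|_X.$$
\end{theorem}

\begin{proof}
We may assume that $|\mu|\le1$ and $\|a_j\|_X\le1$.  Consider the resonance function
$$\Omega:=\xi_1|\xi_1|+\xi_2|\xi_2|+\xi_3|\xi_3|.$$
If $|\xi_1|\ge|\xi_2|\ge|\xi_3|>0$ on $\Gamma$, then $\xi_2$ and $\xi_3$ have the sign opposite to that of $\xi_1$, and $|\xi_1|=|\xi_2|+|\xi_3|$.  Hence $|\Omega|=2|\xi_2||\xi_3|\ge|\xi_1||\xi_3|$.  By symmetry,
\begin{equation}\label{resonance}
|\Omega|\ge\xmin\xmax\qquad\text{on }\Gamma.
\end{equation}
Put $\lambda:=1/T\ge1$, and write
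$$\mu=\mu1_{\xmin<\lambda}+i\Omega m,\qquad m:=\frac{\mu1_{\xmin\ge\lambda}}{i\Omega}.$$
By \eqref{cs} with $\theta(\xi)=1_{|\xi|<\lambda}$, the first piece contributes $O(T\lambda^{1/2})=O(T^{1/2})$ to the time integral.

For the second piece, \eqref{resonance} shows that $\langle\xi_j\rangle|m|\le2\xmin^{-1}1_{\xmin\ge\lambda}$ for each $j$.  We may thus apply \eqref{cs} to the symbol $\langle\xi_1\rangle m$, with $\theta(\xi)=2|\xi|^{-1}1_{|\xi|\ge\lambda}$, and obtain
\begin{equation}\label{gain}
|\Lambda(m;f_1,f_2,f_3)|\lesssim\lambda^{-1/2}\|f_1\|_{H^{-1}_x}\|f_2\|_{L^2_x}\|f_3\|_{L^2_x}.
\end{equation}
The same bound holds with the $H^{-1}_x$ norm on $f_2$ or $f_3$ instead.  In particular $\Lambda(m;\cdot)$ is bounded on $(L^2_x)^3$, so we may differentiate $\Lambda(m;a_1,a_2,a_3)$ by the product rule.  Since $\partial_t\hat a_j=-i\xi|\xi|\hat a_j+\widehat{La_j}$, this gives
\begin{align*}
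\Lambda(i\Omega m;a_1,a_2,a_3)={}&-\frac d{dt}\Lambda(m;a_1,a_2,a_3)+\Lambda(m;La_1,a_2,a_3)\\
&+\Lambda(m;a_1,La_2,a_3)+\Lambda(m;a_1,a_2,La_3).
\end{align*}
Integrate over $[0,\tau]$.  By \eqref{gain}, the two boundary terms and the three remaining integrals are all $O(\lambda^{-1/2})=O(T^{1/2})$.
\end{proof}

\section{The Lipschitz bound}

Our first application is to the difference of two solutions.

\begin{proposition}\label{lip-prop}
There is an absolute constant $0<c\le1$ with the following property.  If $u,\tilde u$ are $H^3_x$ solutions whose $C^0_{[0,T]}H^1_x$ norms are at most $K$, and $0<T\le c(1+K)^{-8}$, then
$$\|u-\tilde u\|_{C^0_{[0,T]}L^2_x}\le2\|u(0)-\tilde u(0)\|_{L^2_x}.$$
\end{proposition}

\begin{proof}
Set $v:=u-\tilde u$, $U:=\frac12(u+\tilde u)$ and $Y:=\|v\|_{C^0_{[0,T]}L^2_x}$.  Then $Lv=(Uv)_x$, so $\|v\|_X\lesssim(1+K)Y$ by \eqref{sobolev}.  Also $\|U_x\|_X\lesssim(1+K)^2$ by \eqref{ux}.  As $H\partial_x^2$ is skew-adjoint,
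\begin{equation}\label{v-energy}
\frac d{dt}\|v\|_{L^2_x}^2=2\int v(Uv)_x\,dx=\int v^2U_x\,dx=\Lambda(1;v,v,U_x).
\end{equation}
Theorem \ref{trilinear} now yields
$$Y^2\le\|v(0)\|_{L^2_x}^2+CT^{1/2}(1+K)^4Y^2.$$
If $c$ is small, the last term is at most $\frac34Y^2$, and the claim follows.
\end{proof}

\section{A weighted a priori bound}

The same argument controls the distribution of a single solution in frequency.

\begin{definition}
Let $p\ge0$.  A \emph{weight of order $p$} is a continuous even function $\phi:\R\to(0,\infty)$ such that
\begin{equation}\label{weight}
\phi(\xi)\le\phi(r\xi)\le r^p\phi(\xi)\qquad\text{for all }\xi\in\R,\ r\ge1.
\end{equation}
\end{definition}

A weight of order $p$ is also a weight of every larger order.  If $\phi$ has order $p$, then so do its truncations $\min(\phi,n)$, $n\ge1$.

\begin{proposition}\label{weight-prop}
For each $p\ge0$ there is a constant $0<c_p\le1$ with the following property.  If $u$ is an $H^3_x$ solution with $\|u\|_{C^0_{[0,T]}H^1_x}\le K$, and $0<T\le c_p(1+K)^{-8}$, then for every weight $\phi$ of order $p$,
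$$\sup_{0\le t\le T}\|\phi(D)u(t)\|_{L^2_x}\le2\|\phi(D)u(0)\|_{L^2_x}.$$
\end{proposition}

\begin{proof}
By truncation and monotone convergence we may assume that $\phi$ is bounded.  Then $a:=\phi(D)u$ is real, is as regular as $u$, and solves $La=\frac12\partial_x\phi(D)(u^2)$.  Let $Y:=\|a\|_{C^0_{[0,T]}L^2_x}$.  From \eqref{weight} we have $\phi(\xi+\eta)\le2^p(\phi(\xi)+\phi(\eta))$.  Young's inequality therefore gives $\|\phi(D)(u^2)\|_{L^2_x}\lesssim_p\|\hat u\|_{L^1_\xi}\|a\|_{L^2_x}$, and so by \eqref{sobolev},
\begin{equation}\label{aX}
\|a\|_X\lesssim_p(1+K)Y.
\end{equation}

Next we put the energy identity in the form \eqref{v-energy}.  We have
$$\frac d{dt}\|a\|_{L^2_x}^2=\int a\,\partial_x\phi(D)(u^2)\,dx=-i\Lambda(\xi_1\phi(\xi_1)^2;u,u,u)=-\frac i3\Lambda(\sigma;u,u,u),$$
where $\sigma:=\sum_{j=1}^3\xi_j\phi(\xi_j)^2$.  By symmetry we may restrict the last integral to the region $\Gamma_*:=\{|\xi_1|\ge|\xi_2|\ge|\xi_3|>0\}$, and multiply by $6$.  Thus
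$$\frac d{dt}\|a\|_{L^2_x}^2=\Lambda(\mu;a,a,u_x),\qquad\mu:=-\frac{2\sigma1_{\Gamma_*}}{\xi_3\,\phi(\xi_1)\phi(\xi_2)}.$$
To bound $\mu$, write $\alpha:=|\xi_2|\ge\beta:=|\xi_3|$ on $\Gamma_*$.  Since $\phi$ is non-decreasing on $[0,\infty)$,
\begin{align*}
|\sigma|&=(\alpha+\beta)\phi(\alpha+\beta)^2-\alpha\phi(\alpha)^2-\beta\phi(\beta)^2\\
&\le\big((1+\beta/\alpha)^{2p+1}-1\big)\alpha\phi(\alpha)^2\\
&\le2^{2p+1}\beta\,\phi(\xi_1)\phi(\xi_2).
\end{align*}
Here we used \eqref{weight}, and then the convexity bound $(1+y)^{2p+1}-1\le2^{2p+1}y$ for $0\le y\le1$.  Hence $|\mu|\le2^{2p+2}$.  Theorem \ref{trilinear}, together with \eqref{ux} and \eqref{aX}, yields
$$Y^2\le\|a(0)\|_{L^2_x}^2+C_pT^{1/2}(1+K)^4Y^2.$$
If $c_p$ is small, the last term is at most $\frac34Y^2$.
\end{proof}

\section{Conclusion of the proof of Theorem \ref{main}}

Let $p:=s_0+1$ and $T:=\min(c,c_p)(1+3R)^{-8}$.  Suppose first that $u_0\in H^3_x\cap B(0,R)$.  Then $\|S(t)u_0\|_{H^1_x}<3R$ on $[0,T]$.  Otherwise this norm would equal $3R$ at a first time $T'\in(0,T]$, whereas Proposition \ref{weight-prop} on $[0,T']$, with $K=3R$ and $\phi(\xi)=\langle\xi\rangle$, bounds it by $2R$.  Both propositions therefore apply on $[0,T]$ with $K=3R$.  The symmetry $u(t,x)\mapsto u(-t,-x)$ of \eqref{bo} takes care of negative times.  So for data in $H^3_x\cap B(0,R)$ we have \eqref{lip}, as well as
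\begin{equation}\label{weighted}
\sup_{|t|\le T}\|\phi(D)S(t)u_0\|_{L^2_x}\le2\|\phi(D)u_0\|_{L^2_x}\qquad\text{for all weights $\phi$ of order $p$.}
\end{equation}

Every $u_0\in B(0,R)$ is the limit in $H^1_x$ of the data $1_{[-n,n]}(D)u_0$, which lie in $H^3_x\cap B(0,R)$.  By \eqref{lip}, the solution map thus extends to a map from $B(0,R)$ to $C^0_{[-T,T]}L^2_x$ which still obeys \eqref{lip}.  This proves (iii).  The extension solves \eqref{bo} in distributions, because along the approximating sequence $Hu_{xx}$ converges in $C^0_tH^{-2}_x$ and $u^2$ converges in $C^0_tL^1_x$.  The bound \eqref{weighted} passes to the limit for bounded weights, and then holds for all weights of order $p$ by monotone convergence.  Taking $\phi(\xi)=\langle\xi\rangle^s$, we see that $S(t)$ maps $H^s_x\cap B(0,R)$ into $H^s_x$ for $1\le s\le s_0$, and we obtain the bound in \eqref{regularity}.

It remains to prove continuity.  Fix $1\le s\le s_0$, and for $N\ge1$ let
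$$\phi_N(\xi):=\langle\xi\rangle^s\min(1,\langle\xi\rangle/N).$$
This is a weight of order $p$, and $\phi_N(\xi)\le\langle\xi\rangle^s\le N^s+\phi_N(\xi)$.  Hence for $u_0,\tilde u_0\in H^s_x\cap B(0,R)$ and $t,t'\in[-T,T]$, the bound \eqref{weighted} gives
\begin{equation}\label{cont}
\begin{split}
\|S(t)u_0-S(t')\tilde u_0\|_{H^s_x}\le{}&N^s\|S(t)u_0-S(t')\tilde u_0\|_{L^2_x}\\
&+4\|\phi_N(D)u_0\|_{L^2_x}+2\|u_0-\tilde u_0\|_{H^s_x}.
\end{split}
\end{equation}
For fixed $u_0$, the term $\|\phi_N(D)u_0\|_{L^2_x}$ tends to zero as $N\to\infty$, by dominated convergence.  Take $\tilde u_0=u_0$ in \eqref{cont}, let $t'\to t$, and then let $N\to\infty$.  This shows that $S(\cdot)u_0\in C^0_{[-T,T]}H^s_x$.  Next take $t'=t$ and use \eqref{lip}, to get
$$\|S(t)u_0-S(t)\tilde u_0\|_{C^0_{[-T,T]}H^s_x}\le4N^s\|u_0-\tilde u_0\|_{H^s_x}+4\|\phi_N(D)u_0\|_{L^2_x}.$$
Letting $\tilde u_0\to u_0$ in $H^s_x$ and then $N\to\infty$, we see that the solution map is continuous at $u_0$.  The case $s=s_0$ completes (ii).  The case $s=1$ completes (i), the extension being unique because $H^3_x\cap B(0,R)$ is dense in $B(0,R)$.  Theorem \ref{main} is proved.

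For Corollary \ref{gwp}, let $T>0$ be arbitrary and let $K$ be the constant in \eqref{h1}.  Divide $[0,T]$ into $k=k(R,s_0,T)$ intervals of length at most $\min(c,c_p)(1+K)^{-8}$.  Applying Propositions \ref{lip-prop} and \ref{weight-prop} on each interval, and reversing time, we obtain \eqref{lip} and \eqref{weighted} for data in $H^3_x\cap B(0,R)$, with $2^k$ in place of $2$.  The rest of the argument changes only in its constants.

\section{Remarks}

The proof also recovers the uniqueness of distributional solutions in the whole class $C^0_tH^1_x$, which is known from \cite{bp}, \cite{mp}, \cite{mv}.  Such solutions lie in $C^1_tH^{-1}_x$, so \eqref{v-energy} remains valid for them, as do the bounds on $\|v\|_X$ and $\|U_x\|_X$.  One applies Theorem \ref{trilinear} to $P_nv$, $P_nv$, $P_nU_x$, where $P_n:=1_{[-n,n]}(D)$ does not increase the $X$ norm, and lets $n\to\infty$.  This extends Proposition \ref{lip-prop} to any two solutions in $C^0_tH^1_x$.

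The only property of the real, odd dispersion relation $\xi|\xi|$ that matters in the estimates is the lower bound \eqref{resonance}, up to a constant and in the region $\xmin\ge1$.  For instance, Propositions \ref{lip-prop} and \ref{weight-prop} hold with the same proofs for smooth solutions of the equation with dispersion relation $\xi|\xi|^\gamma$, $1\le\gamma\le2$.  These equations are among those treated in \cite{mv}.

The brevity of the argument is tied to the exponent $s=1$, which is exactly what is needed for $u_x$ to be an admissible input in Theorem \ref{trilinear}.  We do not recover the range $s<1$ of the works cited in the introduction.  Nor do we prove the Strichartz bound $u_x\in L^4_tL^\infty_x$, which is the main intermediate step in \cite{tao}.  That bound serves there to control $\int v^2U_x\,dx$ at each fixed time, whereas we control only its integral in time.

\end{document}
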